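\documentclass[twoside,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{LEMMA}[section]
\newtheorem{theo}[lem]{THEOREM}
\newtheorem{hyp}[lem]{Hypothesis}
\newtheorem*{bprop}{PROPOSITION B.1}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cS{{\mathcal S}}
\newcommand\Ly{{\rm Lyap}}

\title{\bf Monotone Displacement and Cylinder Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Bonifant and Milnor on skew products
of the cylinder $(\R/\Z)\times I$ whose fiber maps have negative, positive,
or zero Schwarzian derivative. The proofs use no natural extension and no
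arcsine law.
\end{abstract}

\section{Introduction.}

Starting from an example of Kan, Bonifant and Milnor showed that the fate of
typical orbits for a skew product of the cylinder depends on the sign of the
Schwarzian derivative along the fibers. (See \cite{Kan}, \cite{BM}.) A negative
sign divides almost all orbits between the basins of the two boundary circles,
which may be intermingled. A positive sign, with repelling boundaries, gives
almost all orbits the same distribution. A zero Schwarzian can leave them with
no distribution at all. This note reproves the four theorems which make up
this trichotomy. The Schwarzian enters only once: in a suitable coordinate,
the {\em displacement} of a point along its fiber is a monotone function of
its height.

The main simplifications are in Sections \ref{SP} and \ref{ZS}. For
{\em positive Schwarzian}, the original proof lifts the map to a solenoid,
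applies the negative Schwarzian theorem to its inverse, estimates the
contraction towards the resulting measurable graph, and projects back.
Section \ref{SP} stays on the cylinder. One telescoping sum yields an
invariant measure off the boundary, and Poincar\'e recurrence shows that it
describes almost every orbit. For {\em zero Schwarzian}, the original proof
combines the Hewitt--Savage Law, the Arcsine Law, and an equidistribution
theorem for random walks on the circle. Section \ref{ZS} needs only the Ergodic
Theorem, the Central Limit Theorem and Chebyshev's inequality. Section
\ref{NS} treats {\em negative Schwarzian}, with one hypothesis fewer than in
\cite{BM}. Section \ref{IB}, on intermingling, follows the original argument
and is included for completeness.

Appendix A proves the monotonicity. Appendix B notes that the proof in
\S\ref{ZS} also works for smooth displacements, a case conjectured in \cite{BM}
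and settled in \cite{BC} by means of the Arcsine Law.

\section{Preliminaries.}\label{Pre}

Write $I=[0,1]$ and $\cC=(\R/\Z)\times I$, and fix an integer $k\ge2$. We study
$C^3$ maps
$$F:\cC\to\cC\,,\qquad F(x,y)=\big(kx,\,f_x(y)\big)\,,$$
in which every $f_x$ is a diffeomorphism of $I$ fixing both endpoints. Orbits
are written $(x_n,y_n)$. For $\iota=0,1$, the boundary circle
$\A_\iota=(\R/\Z)\times\{\iota\}$ has a {\em basin} $\B_\iota$, consisting of
the points with $y_n\to\iota$, and a {\em transverse Lyapunov exponent}
$$\Ly(\A_\iota)=\int\log f_x'(\iota)\,dx\,.$$
The {\em Schwarzian derivative} is $\cS f=f'''/f'-\frac32(f''/f')^2$.

The Poincar\'e coordinate $t=\log\big(y/(1-y)\big)$, used in \cite[\S6]{BM} for
zero Schwarzian, will serve in all three cases. It identifies $I$ with
$[-\infty,+\infty]$, and we denote a point of $\cC$ by either $(x,y)$ or
$(x,t)$. The dynamics becomes
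\begin{equation}\label{eq-p}
t_{n+1}=t_n+p(x_n,t_n)\,,\qquad\text{where}\qquad
p(x,t)=\log\frac{f_x(y)}{y}-\log\frac{1-f_x(y)}{1-y}\,.
\end{equation}
Call $p$ the {\em displacement}. The two quotients in (\ref{eq-p}) are the
averages of $f_x'$ over $[0,y]$ and over $[y,1]$. Hence $p$ is continuous and
bounded on the closed cylinder, with
\begin{equation}\label{eq-bd}
p(x,-\infty)=\log f_x'(0)\,,\qquad p(x,+\infty)=-\log f_x'(1)\,.
\end{equation}

\begin{quote}
\begin{lem}\label{lem-mon}
Fix $x$. The function $t\mapsto p(x,t)$ is strictly increasing if $\cS f_x<0$
almost everywhere, strictly decreasing if $\cS f_x>0$ almost everywhere, and
constant if $\cS f_x\equiv0$.
\end{lem}
\end{quote}

\noindent The proof takes a few lines, and is in Appendix A. Integrating
(\ref{eq-bd}), we see that if $\cS f_x(y)$ has the same sign for almost all
$(x,y)$, then
\begin{equation}\label{eq-sum}
\Ly(\A_0)+\Ly(\A_1)\quad\text{has that sign too.}
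\end{equation}

Apart from the Central Limit Theorem, we assume only basic ergodic theory, as
in \cite{W}: the theorems of Poincar\'e, Birkhoff and Krylov--Bogolyubov,
ergodic decomposition, and the ergodicity of Lebesgue measure under
$x\mapsto kx$.

\section{Negative Schwarzian.}\label{NS}

\begin{quote}
\begin{theo}\label{th-neg}
Suppose that $\cS f_x(y)<0$ almost everywhere. Then there is a measurable
function $\sigma:\R/\Z\to I$ such that, for almost every $x$,
$$(x,y)\in\B_0\quad\text{for }y<\sigma(x)\,,\qquad
(x,y)\in\B_1\quad\text{for }y>\sigma(x)\,.$$
Thus $\B_0\cup\B_1$ has full measure. Both basins have positive measure if and
only if both exponents are negative.

All of this remains true with any ergodic measure preserving map of a
probability space in place of $x\mapsto kx$, provided that $p$ is bounded and
measurable $($as it is for a $C^1$-continuous family $f_x$ over a compact
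base$)$.
\end{theo}
\end{quote}

{\bf Proof.} We will use no property of the base beyond those just listed.
After discarding a null set of $x_0$, each $p(x_n,\cdot)$ is strictly
increasing. By (\ref{eq-sum}) one exponent is negative. The reflection
$y\mapsto1-y$ preserves the sign of the Schwarzian, so we may take
$\Ly(\A_0)<0$. Since the $f_x$ are increasing, $\B_0$ meets each fiber in an
initial segment. Its endpoint
$$s(x)=\sup\{t:(x,t)\in\B_0\}\ \in\ [-\infty,+\infty]$$
is measurable and satisfies $F\big(x,s(x)\big)=\big(kx,s(kx)\big)$. Let
$\sigma(x)$ be the same point in the coordinate $y$. We must show that the
points above it lie in $\B_1$.

First, {\em $s>-\infty$ almost everywhere.} By (\ref{eq-bd}) there is a finite
$a$ with $\int p(x,a)\,dx<0$. For almost every $x_0$ the sums
$T_n=\sum_{j<n}p(x_j,a)$ tend to $-\infty$. If $t_0\le a-\sup_{n\ge0}T_n$, then
monotonicity and induction give $t_n\le t_0+T_n\le a$. Hence $t_n\to-\infty$.

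If $s=+\infty$ almost everywhere, nothing more is needed. Otherwise, by
ergodicity, $s$ is finite almost everywhere, and $p(x,s(x))=s(kx)-s(x)$.
Therefore
\begin{equation}\label{eq-zero}
\int p\big(x,s(x)\big)\,dx~=~\int\frac{s(k^nx)-s(x)}{n}\,dx~=~0\,,
\end{equation}
because the second integrand is bounded by $\sup|p|$ and tends to zero in
measure. Now let $t_0\ge s(x_0)+\delta$ with $\delta>0$. By monotonicity the
gap $t_n-s(x_n)$ never decreases, and so
$$t_n~\ge~t_0+\sum_{j<n}p\big(x_j,\,s(x_j)+\delta\big)\,.$$
By (\ref{eq-zero}) and strict monotonicity, $p(x,s(x)+\delta)$ has positive
mean. Hence $t_n\to+\infty$ for almost every $x_0$. Taking
$\delta=1,\frac12,\frac13,\ldots$ shows that $\sigma$ separates the basins.

Finally, both basins have positive measure exactly when $s$ is finite almost
everywhere. In that case (\ref{eq-bd}), (\ref{eq-zero}) and monotonicity give
$\Ly(\A_0)<0<-\Ly(\A_1)$. Conversely, if $\Ly(\A_1)<0$ too, then the first
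step, applied at the upper boundary, shows that $s<+\infty$ almost
everywhere.\qed

\begin{rem}
The first step is Kan's argument, shortened by monotonicity. (Compare
\cite[Lemma A.1]{BM}.) The theorem in \cite[\S3]{BM} assumes that both basins
have positive measure. That this can be dropped is known: see
\cite[\S1.2]{Ke}, where the result is traced to \cite{J}.
\end{rem}

\section{Intermingled Basins.}\label{IB}

This section puts no condition on the Schwarzian.

\begin{quote}
\begin{hyp}\label{hyp-ib}
The map $x\mapsto kx$ has fixed points $x^-$ and $x^+$ with the following
property. On the open interval $0<y<1$ we have $f_x(y)<y$ whenever $x$ is close
to $x^-$, and $f_x(y)>y$ whenever $x$ is close to $x^+$.
\end{hyp}

\begin{theo}\label{th-ib}
Under this hypothesis, if both basins have positive measure, then each of them
meets every nonempty open subset of $\cC$ in a set of positive measure.
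\end{theo}
\end{quote}

{\bf Proof.} (Compare \cite[\S4]{BM}.) By symmetry it suffices to treat $\B_0$.
As before let $\sigma(x)=\sup\{y:(x,y)\in\B_0\}$, and put
$$H(x)=\lim_{\epsilon\to0}\ \operatorname*{ess\,sup}_{|x'-x|<\epsilon}
\sigma(x')\,.$$
This function is upper semicontinuous. It inherits from $\sigma$ the identity
$H(kx)=f_x(H(x))$, since $x\mapsto kx$ is a local diffeomorphism. Since $\B_0$
has positive measure, $H(x_0)>0$ for some $x_0$. Choose a backward orbit
$x_{-n}$ converging to $x^-$. The numbers $H(x_{-n})$ are positive, and by the
hypothesis they are eventually nondecreasing in $n$. Hence $H(x^-)>0$. But
$H(x^-)$ is fixed by $f_{x^-}$, so it equals $1$. Then $H=1$ at the iterated
preimages of $x^-$, which are dense, and therefore everywhere. Thus, for any
$y<1$, every interval contains a set of positive measure on which $\sigma>y$.
It follows that $\B_0$ meets every open rectangle in positive measure.\qed

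\begin{ex}
Take Kan's family $f_x(y)=y+\epsilon\cos(2\pi x)\,y(1-y)$ with $0<\epsilon<1$
and $k=3$. The Schwarzian is negative almost everywhere. The substitution
$x\mapsto x+\frac12$ shows that the two exponents are equal, so both are
negative by (\ref{eq-sum}). Theorems \ref{th-neg} and \ref{th-ib} apply, with
$x^+=0$ and $x^-=\frac12$.
\end{ex}

\section{Positive Schwarzian.}\label{SP}

\begin{quote}
\begin{theo}\label{th-pos}
Suppose that $\cS f_x(y)>0$ almost everywhere. Then at least one of the
exponents $\Ly(\A_\iota)$ is positive. If both are, then there is a unique
probability measure $\nu$ on $\cC$ such that, for almost every $x_0$ and every
$0<y_0<1$,
\begin{equation}\label{eq-ud}
\frac1n\sum_{j<n}\chi(x_j,y_j)~\longrightarrow~\int\chi\,d\nu
\qquad\text{for all continuous}\quad\chi:\cC\to\R\,.
\end{equation}
This {\em asymptotic measure} satisfies $\nu(\A_0)=\nu(\A_1)=0$.
\end{theo}
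\end{quote}

The first assertion is (\ref{eq-sum}), and (\ref{eq-ud}) clearly determines
$\nu$. The rest will follow from two lemmas. The first uses only the exponents,
and the second only the Schwarzian.

\begin{quote}
\begin{lem}\label{lem-meas}
If both exponents are positive, then $F$ has an ergodic invariant probability
measure $\nu$ which projects to Lebesgue measure on $\R/\Z$ and gives no mass
to the boundary.
\end{lem}
\end{quote}

{\bf Proof.} Consider the change in $|t|$ during one step,
$$\psi(x,t)=|t+p(x,t)|-|t|\,.$$
It equals $-p$ near $\A_0$ and $+p$ near $\A_1$. So by (\ref{eq-bd}) it extends
continuously to $\cC$, with $\psi=-\log f_x'(\iota)$ on $\A_\iota$. Let
$\lambda$ be Lebesgue measure on the circle $t=0$, and let
$\mu_n=\frac1n\sum_{j<n}F^j_*\lambda$. The sum of $\psi$ along an orbit
telescopes, giving
$$\int\psi\,d\mu_n=\frac1n\int|t_n|\,d\lambda~\ge~0\,.$$
Any weak limit point $\mu$ of the $\mu_n$ is therefore an invariant probability
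measure which projects to Lebesgue measure and has $\int\psi\,d\mu\ge0$. As
Lebesgue measure is ergodic, almost every ergodic component of $\mu$ also
projects to it. Among these choose one, $\nu$, with $\int\psi\,d\nu\ge0$. The
invariant circle $\A_\iota$ has $\nu$-measure zero or one, and in the latter
case we would have $\int\psi\,d\nu=-\Ly(\A_\iota)<0$.\qed

\medskip
A point is {\em recurrent} if its forward orbit has a subsequence converging
to it.

\begin{quote}
\begin{lem}\label{lem-rec}
Suppose that $\cS f_x(y)>0$ almost everywhere. Let $(x_0,t_0)$ be a recurrent
interior point for which $p(x_0,\cdot)$ is strictly decreasing. Then the orbit
of any other interior point $(x_0,t_0')$ of its fiber satisfies
$t_n'-t_n\to0$.
\end{lem}
\end{quote}

{\bf Proof.} By Lemma \ref{lem-mon} and continuity, $p(x,\cdot)$ is
nonincreasing for every $x$. The gap $d_n=t_n'-t_n$ never changes sign, and
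$$d_{n+1}-d_n=p(x_n,\,t_n+d_n)-p(x_n,\,t_n)\,.$$
So $|d_n|$ is nonincreasing, and $d_n$ has a finite limit $d$. Passing to the
limit in this equation along a subsequence with $(x_n,t_n)\to(x_0,t_0)$, we get
$0=p(x_0,t_0+d)-p(x_0,t_0)$. Hence $d=0$.\qed

\medskip
{\bf Proof of Theorem \ref{th-pos}.} Take $\nu$ from Lemma \ref{lem-meas}. By
the theorems of Poincar\'e and Birkhoff, $\nu$-almost every point is recurrent
and satisfies (\ref{eq-ud}). It is also interior, and by Lemma \ref{lem-mon} it
lies on a fiber where $p$ is strictly decreasing. Since $\nu$ projects to
Lebesgue measure, almost every fiber contains such a point. By Lemma
\ref{lem-rec} and the uniform continuity of $\chi$, every interior point of that
fiber satisfies (\ref{eq-ud}) as well.\qed

\begin{rem}
Contraction of Poincar\'e distance is also the mechanism in \cite[\S5]{BM};
recurrence removes the need to estimate it. The device of averaging the
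increments of a function which is infinite on the boundary is borrowed from
persistence theory in population dynamics. (Compare \cite{Ho}, \cite{BS}.) For
independent random compositions, an interior measure is obtained in
\cite[\S3]{GH} by averaging together with tail estimates. That paper makes no
Schwarzian assumption, and goes on to use the natural extension.
\end{rem}

\section{Zero Schwarzian.}\label{ZS}

If $\cS f_x\equiv0$, then by Lemma \ref{lem-mon} the displacement is a function
$p(x)$ of $x$ alone. Thus
$$t_n=t_0+P_n(x_0)\,,\qquad\text{where}\qquad
P_n(x)=p(x)+p(kx)+\cdots+p(k^{n-1}x)\,.$$
If $p$ has nonzero mean, then one boundary attracts almost every orbit, by the
Ergodic Theorem. For mean zero we follow \cite[\S6]{BM}, giving up continuity
in $x$ in order to obtain a random walk.

\begin{quote}
\begin{hyp}\label{hyp-step}
The function $p$ is constant on each interval $[\,j/k,\,(j+1)/k)$, with
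$\int p\,dx=0$ and $D^2=\int p^2\,dx>0$.
\end{hyp}
\end{quote}

\noindent Each term of $P_n(x)$ then depends on a different base $k$ digit of
$x$, so the terms are independent and identically distributed. Hence
$\int P_n^2\,dx=D^2n$, and by the Central Limit Theorem $P_n/\sqrt n$ converges
in distribution to a nondegenerate normal law. Given $N\ge0$, let $a_n$, $b_n$
and $c_n$ count the times $1\le i\le n$ at which $t_i>N$, $\,|t_i|\le N$ and
$t_i<-N$ respectively.

\begin{quote}
\begin{theo}\label{th-zero}
Under Hypothesis \ref{hyp-step}, for almost every $x_0$, every $t_0\in\R$ and
every $N\ge0$, we have $b_n/n\to0$, while
$$\liminf\frac{a_n}{n}=\liminf\frac{c_n}{n}=0\,,\qquad
\limsup\frac{a_n}{n}=\limsup\frac{c_n}{n}=1\,.$$
\end{theo}
\end{quote}

\noindent In particular the time averages of $y$ have lower limit $0$ and upper
limit $1$, so there is no asymptotic measure.

\medskip
{\bf Proof. Step 1.} {\em For almost every $x$, the sequence $P_i(x)$ visits
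every bounded set with frequency zero.} Recall that Birkhoff averages of an
integrable function converge almost everywhere for any map preserving a
$\sigma$-finite measure \cite[Theorem 1.14]{W}. Our map preserves $dx\,dt$, and
the strip $|t|\le N$ has finite measure. So $b_n/n$ converges for almost every
$(x_0,t_0)$. For fixed $t_0$, the Central Limit Theorem shows that the measure
of $\{x_0:|t_i|\le N\}$ tends to zero, whence $\int(b_n/n)\,dx_0\to0$. The limit
of $b_n/n$ therefore vanishes almost everywhere. Applying this with one suitable
$t_0\in[-1,1]$ for each integer $N$ proves the claim. In particular
$b_n/n\to0$ for all $t_0$ and $N$ at once.

\smallskip
{\bf Step 2.} Let $u_n(x)$ be the proportion of times $1\le i\le n$ with
$P_i(x)>0$, and let $U=\limsup u_n$. By Step 1, adding a constant to all the
$P_i(x)$ changes $u_n(x)$ by $o(1)$. It follows that $\limsup a_n/n=U(x_0)$ for
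all $t_0$ and $N$. Since $P_i(kx)=P_{i+1}(x)-p(x)$, it also follows that
$U(kx)=U(x)$ almost everywhere. By ergodicity, {\em $U$ is almost everywhere
constant.}

\smallskip
{\bf Step 3.} {\em This constant is $1$.} The reason is that a walk which is
unusually high at time $m$ is likely to remain positive for much longer. Fix an
integer $M\ge2$, and let
$$E_m=\{x:P_m(x)>DM\sqrt m\,\}\,.$$
By the Central Limit Theorem, the measure of $E_m$ is bounded away from zero
for large $m$. For $m<i\le Mm$, the increment $P_i-P_m$ is independent of $E_m$
and has second moment at most $D^2Mm$. By Chebyshev's inequality, the
proportion of $E_m$ on which $P_i\le0$ is at most $D^2Mm/(DM\sqrt m)^2=1/M$.
Summing over these $i$, we find that the mean of $u_{Mm}$ over $E_m$ is at
least $(1-1/M)^2$. On the other hand, $\int\max(u_n-U,\,0)\,dx\to0$ by bounded
convergence, so this same mean is at most $U+o(1)$ as $m\to\infty$. Thus
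$U\ge(1-1/M)^2$ for every $M$, and $U=1$.

\smallskip
We have shown that $\limsup a_n/n=1$. Replacing $p$ by $-p$ gives
$\limsup c_n/n=1$. The two lower limits are then zero, since
$a_n+c_n\le n$.\qed

\begin{rem}
Barrientos and Chavez \cite{BC} observed that only a weak consequence of the
Arcsine Law is needed in such problems. They also used ergodicity of the base
together with vanishing occupation times, as in Step 2. What differs here is
the derivation of both ingredients, in Steps 1 and 3, directly from the Central
Limit Theorem. (Compare \cite{CYZ} for a related example over an Anosov map.)
\end{rem}

\section*{Appendix A: Schwarzian Derivative and Displacement.}

{\bf Proof of Lemma \ref{lem-mon}.} Write $f=f_x$ and $\varphi=1/\sqrt{f'}$.
Differentiation gives $\varphi''=-\frac12(\cS f)\,\varphi$ and
$f''\varphi+2f'\varphi'=0$. Hence the functions
$$u=f\varphi\,,\qquad v=(1-f)\,\varphi$$
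both solve the equation $w''=-\frac12(\cS f)\,w$. They are positive on $(0,1)$,
with $u(0)=v(1)=0$, and by (\ref{eq-p})
$$e^{\,p}=\frac{u(y)/y}{v(y)/(1-y)}\,.$$
If $\cS f<0$ almost everywhere, then $u$ and $v$ are strictly convex. So the
numerator is strictly increasing in $y$ and the denominator is strictly
decreasing. If $\cS f>0$ almost everywhere, then $u$ and $v$ are strictly
concave and both conclusions are reversed. If $\cS f\equiv0$, then $u$ and $v$
are affine, and numerator and denominator are constant.\qed

\medskip
The differential equation is classical. The lemma itself is the case of
Allwright's cross-ratio inequality in which two of the four points are the
endpoints of $I$. (Compare \cite[Appendix B]{BM}.)

\section*{Appendix B: H\"older Displacements.}

Nothing above depends on this appendix, which recovers a result of \cite{BC}.

\begin{quote}
\begin{bprop}
The conclusion of Theorem \ref{th-zero} holds for every H\"older continuous
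$p:\R/\Z\to\R$ of mean zero whose sums $P_n$ are not uniformly bounded.
\end{bprop}
\end{quote}

\noindent (If the sums are uniformly bounded, then so is $t_n-t_0$, and the
conclusion fails.)

\medskip
{\bf Proof.} We quote the following from \cite[Chapter 4]{PP}, applied to the
full shift on base $k$ digits. For a H\"older function of mean zero,
$\frac1n\int P_n^2$ converges to a finite limit $\gamma^2$. If $\gamma=0$, then
the function is the coboundary of a continuous function, so that the $P_n$ are
uniformly bounded. If $\gamma>0$, then $P_n/\sqrt n$ converges in distribution
to the centered normal law of variance $\gamma^2$.

We are in the second case, so Steps 1 and 2 apply unchanged. In Step 3 take
$D^2=\sup_n\frac1n\int P_n^2$, and let $E_m$ be the union of those intervals
$[\,j/k^m,\,(j+1)/k^m)$ throughout which $P_m>DM\sqrt m$. If $p$ has H\"older
exponent $\alpha$ and constant $K$, then $P_m$ varies by at most
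$C=K\sum_{i\ge1}k^{-\alpha i}$ on each such interval. So $E_m$ contains the set
$\{P_m>DM\sqrt m+C\}$, and its measure is again bounded away from zero for
large $m$. Since $E_m$ is determined by the first $m$ digits of $x$, it is
independent of $P_i(x)-P_m(x)=P_{i-m}(k^mx)$. The rest of the proof is the
same.\qed

\begin{thebibliography}{CYZ}

\bibitem[BC]{BC} P.~G. Barrientos and R.~R. Chavez, {\it Historical behavior of
skew products and arcsine laws}, arXiv:2501.00266.

\bibitem[BS]{BS} M. Bena\"{\i}m and S.~J. Schreiber, {\it Persistence of
structured populations in random environments}, Theor. Popul. Biol. {\bf 76}
(2009), 19--34.

\bibitem[BM]{BM} A. Bonifant and J. Milnor, {\it Schwarzian derivatives and
cylinder maps}, Stony Brook IMS Preprint 2006/7, arXiv:math/0610232; also in
Holomorphic Dynamics and Renormalization, Fields Inst. Commun. {\bf 53}, 2008.

\bibitem[CYZ]{CYZ} S. Crovisier, D. Yang and J. Zhang, {\it Empirical measures
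of partially hyperbolic attractors}, Comm. Math. Phys. {\bf 375} (2020),
725--764.

\bibitem[GH]{GH} M. Gharaei and A.~J. Homburg, {\it Random interval
diffeomorphisms}, arXiv:1611.07248.

\bibitem[Ho]{Ho} J. Hofbauer, {\it A general cooperation theorem for
hypercycles}, Monatsh. Math. {\bf 91} (1981), 233--240.

\bibitem[J]{J} T. J\"ager, {\it Quasiperiodically forced interval maps with
negative Schwarzian derivative}, Nonlinearity {\bf 16} (2003), 1239--1255.

\bibitem[Kan]{Kan} I. Kan, {\it Open sets of diffeomorphisms having two
attractors, each with an everywhere dense basin}, Bull. Amer. Math. Soc.
{\bf 31} (1994), 68--74.

\bibitem[Ke]{Ke} G. Keller, {\it Stability index, uncertainty exponent, and
thermodynamic formalism for intermingled basins of chaotic attractors},
arXiv:1510.00619.

\bibitem[PP]{PP} W. Parry and M. Pollicott, {\it Zeta Functions and the Periodic
Orbit Structure of Hyperbolic Dynamics}, Ast\'erisque {\bf 187--188}, 1990.

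\bibitem[W]{W} P. Walters, {\it An Introduction to Ergodic Theory}, Graduate
Texts in Math. {\bf 79}, Springer, 1982.

\end{thebibliography}

\end{document}
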